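\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}

\newcommand{\IC}{\mathbb{C}}
\newcommand{\IF}{\mathbb{F}}
\newcommand{\IP}{\mathbb{P}}
\newcommand{\IR}{\mathbb{R}}
\newcommand{\IZ}{\mathbb{Z}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\Ga}{\Gamma}
\newcommand{\wt}{\widetilde}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\mc}{\mathrm{M}_{0,4}}
\newcommand{\PVI}{$\mathrm{P}_{\mathrm{VI}}$}
\DeclareMathOperator{\tr}{Tr}

\theoremstyle{plain}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem{lem}{Lemma}
\newtheorem{prop}[lem]{Proposition}

\begin{document}

\title[Icosahedral solutions modulo two]
{The icosahedral solutions to Painlev\'e VI, counted modulo two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Boalch showed, by a computer enumeration, that the solutions of Painlev\'e VI
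with icosahedral linear monodromy fall into $52$ classes under Okamoto's
affine $F_4$ action, that their genera are $0,1,2,3,7$, and that the greatest
number of branches is $72$. A short proof by hand is given. The isomorphism
$A_5\cong\SL_2(\IF_4)$ moves the problem to cubic surfaces over the field
with four elements, where transitivity comes down to the fact that two
three-element subsets of $\IF_4$ share a nonzero element.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sn: intro}

A solution of the sixth Painlev\'e equation \PVI\ describes how a Fuchsian
system
\begin{equation}\label{eq: system}
\frac{d}{dw}-\left(\frac{R_1}{w}+\frac{R_2}{w-t}+\frac{R_3}{w-1}\right),
\qquad R_i\in\mathfrak{sl}_2(\IC),
\end{equation}
must vary with $t$ if its monodromy is to stay constant. The equation depends
on parameters $\theta=(\theta_1,\dots,\theta_4)$, where $\pm\theta_i/2$ are the
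eigenvalues of the residues at $0,t,1,\infty$. The linear monodromy of a branch
of the solution is a quadruple in $\SL_2(\IC)$, defined up to conjugation, with
\[
M_1M_2M_3M_4=1,\qquad \tr M_i=2\cos\pi\theta_i .
\]
The solution is \emph{icosahedral} if the $M_i$ generate the binary icosahedral
group $\Ga\subset\SU(2)$. It is then single-valued on a finite cover of the
$t$-sphere, with one sheet for each branch, and the genus of this cover is
called the genus of the solution. Two solutions are \emph{equivalent} if they
are related by Okamoto's symmetry group $W_a(F_4)$. Our aim is to give a simple
proof of the classification theorem of \cite{B}.

\begin{thmA}[Boalch]
The icosahedral solutions of \PVI\ form exactly $52$ equivalence classes. The
set of their genera is $\{0,1,2,3,7\}$, and the maximal number of branches
is~$72$.
\end{thmA}

We will work in the quotient $H=\Ga/\pm1\cong A_5$. A \emph{triple} or
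\emph{quadruple} will always have product $1$ and be taken up to simultaneous
conjugation. As in \cite{B}, write $a,b,c,d$ for the classes of the rotations
by $\frac12,\frac13,\frac15,\frac25$ of a turn; write $e$ for the identity
class. The \emph{type} of a tuple is the unordered list of the classes of its
entries. If $a$ does not occur, each entry has a unique lift of odd order to
$\Ga$, and the product $\pm1$ of these lifts is the \emph{sign} of the tuple.
(This is the lifting invariant of Fried and Serre \cite{F,Se}.) The mapping
class group $\mc$ of the four-punctured sphere acts on quadruples by Hurwitz
moves, preserving type and sign.

\begin{thmB}
The group $\mc$ has $52=10+2\cdot 8+26$ orbits on the quadruples
generating~$H$:
\begin{enumerate}
\item one for each type obtained by adjoining $e$ to one of
\begin{equation}\label{eq: ten}
abc,\ \ abd,\ \ acd,\ \ bcd,\ \ b^2c,\ \ b^2d,\ \ bc^2,\ \ bd^2,\ \ c^3,\ \ d^3;
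\end{equation}
\item two, of opposite signs, for each of the types
\begin{equation}\label{eq: eight}
b^3c,\ \ b^3d,\ \ b^2c^2,\ \ b^2d^2,\ \ b^2cd,\ \ bc^2d,\ \ bcd^2,\ \ c^2d^2;
\end{equation}
\item one for each of the other types in the letters $a,b,c,d$, except $a^4$.
\end{enumerate}
\end{thmB}

In \cite{B} a computer is used three times: to sort $26688$ conjugacy classes
of generators of $\Ga$ into orbits, to move their parameters into an alcove,
and to find the permutations giving the genera. The classification of all
algebraic solutions by Lisovyy and Tykhyy \cite{LT} also rests on a computer
search. James, Magaard and Shpectorov \cite{JMS} showed that type and sign
separate the braid orbits in $A_5$ for tuples of any length; to our knowledge
the short tuples are treated by machine there too. Thus the statements above
are not new. What is offered is a proof with no machine computation and no
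orbit-by-orbit enumeration.

The idea is to take traces in $H\cong\SL_2(\IF_4)$. Quadruples then become
points of cubic surfaces over $\IF_4$, and Dehn twists rotate conics on these
surfaces. Connecting points through intersecting conics is the strategy of
Bourgain, Gamburd and Sarnak \cite{BGS} for the Markoff surface, extended to the
present family by Kingsbury-Neuschotz \cite{KN}. Those papers concern large
primes, and use Weil's bound to make conics meet. Over $\IF_4$ the pigeonhole
principle does this instead (Lemma \ref{lem: pentagons}).

Two standard facts about \PVI\ will be used. Neither has anything to do with
the icosahedron.

\smallskip
\noindent\textbf{(P1)} \emph{The Riemann--Hilbert correspondence}
(\cite{JM}, \cite[\S\S1.3--1.4]{IIS}). For fixed $\theta$, each irreducible
quadruple with traces $2\cos\pi\theta_i$ and with no entry $\pm1$ is the
monodromy of exactly one branch of exactly one solution. Analytic continuation
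in $t$ is the action of the pure mapping class group $\cF=\ker(\mc\to S_4)$. The
loops around $t=0,1,\infty$ act by three Dehn \emph{twists}, conjugate in $\mc$,
which belong to the pairings $12|34$, $23|41$, $13|24$. The first conjugates
$M_1,M_2$ by their product and fixes the other entries; the second does the
same to $M_2,M_3$.

\smallskip
\noindent\textbf{(P2)} \emph{Okamoto's group} (\cite{Ok}; see also
\cite[Table 1]{LT} and \cite{Lo}). Its action on $\theta$ is generated by the
permutations and sign changes of $(\theta_1,\theta_2,\theta_3,\theta_4-1)$ and by
$\theta\mapsto\theta-\frac12(\sum\theta_i)(1,1,1,1)$. It contains the
transformations induced by the following operations on \eqref{eq: system}:
relabelling eigenvalues, $\theta_i\mapsto-\theta_i$; the M\"obius changes of $w$
that reorder the four poles; and the Schlesinger transformations
$\theta\mapsto\theta+\lambda$, for $\lambda$ in
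\[
Q=\{\lambda\in\IZ^4 \mid \textstyle\sum\lambda_i \text{ is even}\}.
\]
The last are rational gauge transformations up to a scalar square root, and
multiply $M_i$ by $(-1)^{\lambda_i}$.

\smallskip
If some $M_i=\pm1$ then that pole can be removed, leaving a hypergeometric
system. We keep the convention of \cite{B}, which is part of the meaning of
Theorem A: here too a solution is identified with its parameters and monodromy,
so these data count as one solution, with one branch and genus zero.

The article is arranged as follows. Section \ref{sn: tuples} constructs the
quadruples listed in Theorem B. Section \ref{sn: lower} shows that they give
inequivalent solutions, and Section \ref{sn: upper} that there are no others.
Section \ref{sn: genus} treats the degrees and genera.

\section{Generating triples and quadruples}\label{sn: tuples}

Fix an isomorphism $H\cong\SL_2(\IF_4)$. The four nontrivial classes have
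distinct traces, and we use the same letter for a class and its trace:
\[
\IF_4=\{a,b,c,d\},\qquad a=0,\quad b=1,\quad d=c^2=c+1 .
\]
The identity also has trace $0$. We call $c$ and $d$ \emph{golden}. They are
exchanged by the Frobenius automorphism of $H$, which lifts to $\Ga$.

Recall that $H$ is simple, that its elements are conjugate to their inverses,
and that a proper subgroup containing an element of order five lies in a
dihedral group of order ten. In both $H$ and $\Ga$, noncentral elements have
abelian centralisers; an element of order four in $\Ga$ generates its own
centraliser. The group $\Ga$ is its own normaliser in $\SL_2(\IC)$, and any
lifts of generators of $H$ generate $\Ga$.

For a quadruple $(g_1,\dots,g_4)$ in $\SL_2$ of any field put
\[
m_i=\tr g_i,\qquad x=\tr g_1g_2,\qquad y=\tr g_2g_3,\qquad z=\tr g_1g_3 .
\]
The trace of any word in the $g_i$ is a universal polynomial over $\IZ$ in these
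seven traces \cite{Ho}. In particular, if $H$ is generated then they do not all
lie in $\IF_2$. For a triple (take $g_4=1$) only $m_1,m_2,m_3$ are needed.

\begin{lem}\label{lem: traces}
A triple or quadruple generating $H$ (or $\Ga$) is conjugate to any other one in
that group having the same traces.
\end{lem}

\begin{proof}
Choose four words in the first tuple forming a basis of the $2\times2$ matrices.
The same words in the second tuple have the same Gram matrix for the trace form.
So they also form a basis, and every word has the same coordinates in both
cases. Hence an algebra automorphism carries one tuple to the other. It is
conjugation by a matrix, which can be scaled to have determinant one. In the
complex case this matrix normalises $\Ga$, so lies in $\Ga$.
\end{proof}

The next lemma recovers the icosahedral part of Schwarz's list \cite{Sch}. The
existence of triples with given traces is a case of a theorem of Macbeath
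\cite{Ma}.

\begin{lem}\label{lem: triples}
The types of the generating triples of $H$ are the ten types \eqref{eq: ten},
and each ordering of each of them belongs to a unique triple. The triples of
type $bcd$ have sign $+$. A noncommuting triple involving only $b,c$, or only
$b,d$, has sign $-$.
\end{lem}

\begin{proof}
A generating triple has a golden trace. Let $p,q,r\in\IF_4$ with $r$ golden,
and put
\[
g=\begin{pmatrix} r&1\\1&0\end{pmatrix},\qquad
g'=\begin{pmatrix} u&v\\ v+ru+q&u+p\end{pmatrix}.
\]
Then $g,g',gg'$ have traces $r,p,q$. After a translation of $(u,v)$, the function
$\det g'$ is a constant plus the norm form $u^2+ruv+v^2$ of $\IF_{16}/\IF_4$, so
it takes the value $1$. Thus there is a triple with traces $r,p,q$. It generates
$H$ unless it lies in a dihedral group of order ten. The triples in that group
with a golden trace have traces $00c$, $00d$, $0cc$, $0dd$, $ccd$, $cdd$, and by
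Lemma \ref{lem: traces} no generating triple has these. This leaves
\eqref{eq: ten}, and Lemma \ref{lem: traces} gives uniqueness.

A noncommuting triple in $\SU(2)=S^3$ gives a nondegenerate spherical triangle
with vertices $1,M_1,M_1M_2$. Its sides are $\pi\theta_i$, where
$\tr M_i=2\cos\pi\theta_i$ and $0<\theta_i<1$, so $\sum\theta_i<2$. The odd order
lifts of $b,c,d$ have $\theta_i=\frac23,\frac45,\frac25$. This excludes the sign
$+$ if only $b,c$ occur, and by Frobenius also if only $b,d$ occur. For $bcd$ the
sign $-$ would give a triangle with $\theta=(\frac23,\frac15,\frac25)$, which
violates the triangle inequality.
\end{proof}

\begin{prop}\label{prop: exist}
The types of the generating quadruples of $H$ are exactly those in Theorem B,
and the eight types \eqref{eq: eight} occur with both signs.
\end{prop}

\begin{proof}
Types containing $e$ are covered by Lemma \ref{lem: triples}. In type $a^4$ all
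four entries invert $g_1g_2=(g_3g_4)^{-1}$. If they generated $H$ then simplicity
would give $g_1g_2=1$, and $H$ would be dihedral.

For the other $34$ types, glue triples $(g_1,g_2,h^{-1})$ and $(h,g_3,g_4)$ to get
$(g_1,g_2,g_3,g_4)$. This generates if either triple does, and signs multiply.
There is a triple of type $\xi\eta b$ for all $\xi,\eta\in\{a,b,c,d\}$: a
generating one if $\xi$ or $\eta$ is golden, and otherwise one in $S_3$ or $A_4$.
So gluing along $b$ gives every type with a golden letter. The remaining types
arise by gluing $abc$ or $b^2c$, along $c$, to $abc$, $b^2c$ or the dihedral
triple $a^2c$.

The type $b^3$ has sign $+$ in a cyclic group and sign $-$ when it generates
$A_4$. So gluing along $b$ gives both signs for the first five types in
\eqref{eq: eight}. For $bc^2d$, gluing along $b$ gives $-$ for the pairing
$bc|cd$ and $+$ for $cc|bd$; similarly for $bcd^2$. For $c^2d^2$ the pairing
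$cc|dd$ gives $+$, while $(g_1,g_2,g_3^3,g_3^3)$ has sign $-$ if $(g_1,g_2,g_3)$
has type $c^3$.
\end{proof}

\section{The lower bound---affine Weyl groups}\label{sn: lower}

The type and sign of an icosahedral solution are those of the image in $H$ of
its monodromy. Both can be read off from $\theta$. The $i$th class is
$e,a,b,c,d$ according as $\pm\theta_i\equiv0,\frac12,\frac13,\frac15,\frac25$
modulo $\IZ$. If $a$ does not occur then the odd order lifts are
$(-1)^{15\theta_i}M_i$, so the sign is $+$ if and only if $15\theta\in Q$.

\begin{prop}\label{prop: lower}
Equivalent icosahedral solutions have the same type and sign. Hence there are at
least $52$ equivalence classes.
\end{prop}

\begin{proof}
Each generator in (P2), and so each element of Okamoto's group, has the form
$\theta\mapsto\phi(\theta)+\lambda$, where $\lambda\in Q$ and $\phi$ is an
orthogonal map preserving $Q$. So the order of $\theta$ in $\IR^4/Q$ is an
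invariant. Since $30\theta\in\IZ^4$ for both solutions, so is $|30\theta|^2$
modulo $60$. Let $n_a,n_b,n_c,n_d$ count the letters in the type. Reducing
$|30\theta|^2$ modulo $4$, $3$ and $5$ gives the invariants
\[
n_a \bmod 4,\qquad n_b\bmod 3,\qquad n_c-n_d\bmod 5 .
\]
As $n_a\le3$, it follows that $n_a$ is invariant. So is the sign when $n_a=0$.

Suppose that $n_a$ is odd, or that the sign is $-$. Then $30\theta$,
respectively $15\theta$, lies in the coset $\IZ^4\setminus Q$ for both solutions.
Hence $\phi$ preserves $\IZ^4$, so is a signed permutation, and the types agree.

Otherwise $n_a=2$ or the sign is $+$. In both cases $n_b$ is invariant. In the
first this is because $n_b\le2$. In the second, the order of $\theta$ divides $5$
exactly when $n_b=0$, and divides $3$ exactly when $n_b=4$. For types without $e$
we now know $2n_c=4-n_a-n_b+(n_c-n_d)$ modulo $5$, hence $n_c$, hence the type.
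By Lemma \ref{lem: triples} the only type with $e$ left to consider is $bcde$. It
has $n_c-n_d=0$, whereas the types without $e$ having $n_a=0$, $n_b=1$ have
$n_c-n_d\in\{\pm1,\pm3\}$.

The last assertion follows by lifting the quadruples of Proposition
\ref{prop: exist} to $\Ga$.
\end{proof}

\section{The upper bound---cubic surfaces over $\IF_4$}\label{sn: upper}

We first pass from solutions to quadruples. This step is essentially the same
as in \cite[\S4]{B}.

\begin{lem}\label{lem: dictionary}
Icosahedral solutions whose quadruples in $H$ lie in the same $\mc$-orbit are
equivalent.
\end{lem}

\begin{proof}
The M\"obius maps in (P2) change the monodromy by mapping classes inducing every
permutation of the poles, and $\cF$ only changes the branch. So we may assume
that the quadruples in $H$ agree. Then $M_i'=\epsilon_iM_i$, for signs
$\epsilon_i$ with product $1$. Hence $\theta_i'=\pm\theta_i+\lambda_i$, for
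integers $\lambda_i$ with $(-1)^{\lambda_i}=\epsilon_i$, and so $\lambda\in Q$.
After relabelling eigenvalues and a Schlesinger transformation, the two
solutions have the same parameters and monodromy, and so coincide.
\end{proof}

It remains to prove Theorem B. The seven traces of a quadruple satisfy the
Fricke relation
\begin{equation}\label{eq: fricke}
x^2+y^2+z^2+xyz-Ax-By-Cz+D=4,
\end{equation}
where
\begin{gather*}
A=m_1m_2+m_3m_4,\qquad B=m_2m_3+m_1m_4,\qquad C=m_1m_3+m_2m_4,\\
D=m_1^2+m_2^2+m_3^2+m_4^2+m_1m_2m_3m_4 .
\end{gather*}
It is preserved by three involutions, each changing one coordinate:
\[
s_x\colon x\mapsto A-x-yz,\qquad s_y\colon y\mapsto B-y-xz,\qquad
s_z\colon z\mapsto C-z-xy .
\]
The group $\cF$ acts as the group of words of even length in these, and the three
twists act (up to conjugacy and inversion) as $s_zs_y$, $s_xs_z$, $s_ys_x$; see
\cite[\S1]{LT} or \cite[\S2]{CL}. All of these are polynomial identities over
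$\IZ$, so they hold in characteristic two.

For $m\in\IF_4^4$ let $\cS_m\subset\IF_4^3$ be the set of solutions of
\eqref{eq: fricke}. An \emph{orbit} in $\cS_m$ means an orbit of
$\langle s_x,s_y,s_z\rangle$. Reordering $m$ just permutes the coordinates along
with $A,B,C$, so statements about $x$ and the pairing $m_1m_2|m_3m_4$ apply
equally to $y$, $z$ and their pairings.

A \emph{slice} is the subset of $\cS_m$ on which one coordinate has a given
value. For $x\ne0$, the only point of the corresponding plane fixed by $s_y$ and
$s_z$ is the \emph{centre} $(x,C/x,B/x)$. Call the slice \emph{degenerate} if it
contains its centre. The following is the usual description of these conics
(cf.\ \cite{BG}), over $\IF_4$.

\begin{lem}\label{lem: slices}
The slice at $x\neq0$ is degenerate exactly when one of the unordered pairs
$m_1m_2$, $m_3m_4$ is
\[
ab \text{ or } bb\ \ (x=b),\qquad ac,\ cd \text{ or } dd\ \ (x=c),\qquad
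ad,\ cd \text{ or } cc\ \ (x=d).
\]
The twist $s_zs_y$ acts on the slices as follows.
\begin{enumerate}
\item A golden slice is a single $5$-cycle, called a \emph{pentagon}, unless it
is degenerate, when it consists of its centre alone.
\item The slice $x=1$ is a single $3$-cycle, unless it is degenerate, when it
consists of its centre and two $3$-cycles exchanged by $s_y$.
\item On the slice $x=0$ all cycles have length at most $2$.
\end{enumerate}
Moreover $\cF$ is transitive on every orbit.
\end{lem}

\begin{proof}
At $x=0$ the twist is a translation, which gives (3). Otherwise write
$x=\mu+\mu^{-1}$, where $\mu\in\IF_{16}$ has order $3$ if $x=1$ and order $5$ if
$x$ is golden. Put
\[
u=(y+C/x)+\mu(z+B/x),\qquad v=(y+C/x)+\mu^{-1}(z+B/x).
\]
Then $s_y(u,v)=(v,u)$ and $s_zs_y(u,v)=(\mu^2u,\mu^{-2}v)$, and \eqref{eq: fricke}
becomes
\[
x^2uv=x^4+Ax^3+Dx^2+BCx+(B+C)^2=k(m_1,m_2,x)\,k(m_3,m_4,x),
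\]
where $k(p,q,r)=p^2+q^2+r^2+pqr$. Up to order the zeros of $k$ are $0pp$, $bbb$,
$ccd$ and $cdd$, which gives the first assertion. If $x$ is golden then $u$ runs
over $\IF_{16}$ and $uv=u^5$ is its norm, giving (1). If $x=1$ then $(u,v)$ runs
over $\IF_4^2$, giving (2).

For the last assertion it suffices to find a point of the orbit fixed by one of
the involutions. A golden slice has odd size, so contains such a point. An orbit
meeting no golden slice lies in $\IF_2^3$. If it had no such point then each
involution would flip its coordinate, so the orbit would be all of $\IF_2^3$,
with $yz+A=1$ throughout. This is absurd.
\end{proof}

Here is the main step.

\begin{lem}\label{lem: pentagons}
All the pentagons in $\cS_m$ lie in one orbit, unless $m$ has type $b^3c$ or
$b^3d$, when they lie in at most two. There are no pentagons for the types
\begin{equation}\label{eq: six}
ac^3,\quad ad^3,\quad c^3d,\quad cd^3,\quad a^2cd,\quad c^2d^2 .
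\end{equation}
\end{lem}

\begin{proof}
The last sentence is read off from Lemma \ref{lem: slices}. Since
\eqref{eq: fricke} is monic and quadratic in each variable, each of the two
nonconstant coordinates takes at least three values on a pentagon. So every
pentagon meets the slice $x=c$ or the slice $x=d$. Each of these lies in a single
orbit, so at most two orbits contain pentagons.

Suppose two pentagons lie in different orbits. Some coordinate, say $x$, is
constant on neither. They share no golden value of $x$, so their sets of values
are $\{0,1,c\}$ and $\{0,1,d\}$. Thus the slice $x=1$ meets two orbits. It must be
degenerate, with its centre on one of the two pentagons.

Neither $m_1m_2$ nor $m_3m_4$ is a pair $0p$ with $p\ne0$. For if, say,
$(m_1,m_2)=(0,p)$, then the slice $x=p$ is degenerate, and its centre
$(p,m_4,m_3)$ is fixed by $s_x$ as well, so lies on no pentagon. But our
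pentagons pass through the centre of $x=1$ and meet both golden slices.

Since $x=1$ is degenerate we may therefore assume $m_1=m_2=1$. The centre is then
$(1,m_3+m_4,m_3+m_4)$. It lies on a pentagon, so $m_3+m_4$ is golden. By the
previous paragraph neither $m_3$ nor $m_4$ is zero, so this pair is $bc$ or $bd$.
\end{proof}

The other orbits are very small. Cases (ii)--(iv) below are analogues of the
families of orbits with two, three and four points in \cite{LT}.

\begin{lem}\label{lem: small}
Let $O\subset\cS_m$ be an orbit with more than one point and no pentagon. After
reordering $m$, one of the following holds.
\begin{enumerate}
\item[(i)] $O\subset\IF_2^3$. Either $m\in\IF_2^4$, or else $m$ has type $a^2cd$,
$b^2cd$ or $c^2d^2$ and $O=\cS_m\cap\IF_2^3$.
\item[(ii)] $B=C=0\ne A$, and $O$ is the intersection of $\cS_m$ with the axis
$y=z=0$. Either $m=(0,0,q,r)$, or $m$ has type $b^2c^2$, $b^2d^2$ or $c^2d^2$.
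\item[(iii)] $A=0$, $B=C$ is golden, and $(1,0,0)\in O$. The type is $bc^2d$ or
$bcd^2$.
\item[(iv)] $A=B=C=D$ is golden, and $(1,1,1)\in O$. The type is $ac^3$, $ad^3$,
$c^3d$ or $cd^3$.
\end{enumerate}
\end{lem}

\begin{proof}
We first find the coefficients. If $O\subset\IF_2^3$ then the formulae for the
involutions give $A,B,C\in\IF_2$, and then $D\in\IF_2$. This is case (i).

Otherwise take $(x,y,z)\in O$ with, say, $x$ golden. Every golden slice meeting
$O$ consists of its centre, so $C=xy$, $B=xz$ and the point is fixed by $s_y$ and
$s_z$. It is therefore moved by $s_x$, to $(x',y,z)$ say. This forces
$y,z\in\IF_2$, as the centre of a $y$- or $z$-slice is fixed by $s_x$. If $y=z=0$
we are in case (ii). If not, say $y=1$, so that $C=x$. Then $x'\in\IF_2$, since a
golden $x'$ would also equal $C$. Hence $s_z$ takes $(x',1,z)$ to a point whose
last coordinate $z'=z+x'+C$ is golden. This point is again a centre, so $A=z'$
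and $B=x'z'$. Comparing with $B=xz$ gives $x'=z$. Thus
\[
A=C,\qquad B=Cz,\qquad (z,1,z)\in O .
\]
For $z=0$ this is case (iii), after permuting coordinates. For $z=1$ it is case
(iv), the value of $D$ coming from \eqref{eq: fricke}.

Now we find $m$. In each case we may assume $B=C$. Since
$B+C=(m_1+m_2)(m_3+m_4)$ we may take $m=(p,p,q,r)$, so that
\[
A=p^2+qr,\qquad B=C=p(q+r),\qquad D=(q+r)^2+p^2qr .
\]

(ii) Either $p=0$, or $q=r\ne p$. (If $q=r=0$, exchange the two pairs.)

(iii) Here $qr=p^2\ne0$ and $q\ne r$, so $\{p,q,r\}=\{b,c,d\}$. Then $B=p^2$, so
$p$ is golden.

(iv) As $A+B=(p+q)(p+r)$ we may take $q=p$, and $p\ne0$. Then $A+D=r(r+p+1)$. So
$r=0$, $A=p^2$, or $r=p+1$, $A=p$. In either case $p$ is golden.

(i) If $p\in\IF_2$ then $qr,\,q+r\in\IF_2$, so $q,r\in\IF_2$ or $\{q,r\}=\{c,d\}$.
If $p$ is golden then $qr=A+p^2\ne0$. Now $B=1$ would give $\{q,r\}=\{1,p\}$ and
$D=p+1\notin\IF_2$. So $q=r$ and $D=p^2q^2=1$, which is type $c^2d^2$. Finally,
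for $b^2cd$ we have $(A,B,C,D)=(0,1,1,0)$, and $\cS_m\cap\IF_2^3$ consists of the
four points $(0,*,*)$, permuted transitively by $s_y,s_z$, together with
$(1,1,1)=s_x(0,1,1)$. For $a^2cd$ and $c^2d^2$ we have $(A,B,C,D)=(1,0,0,1)$, and
the points are $(1,1,1)$ and its images under $s_y$, $s_z$, $s_xs_y$, $s_xs_z$.
\end{proof}

It remains to dispose of fixed points.

\begin{lem}\label{lem: fixed}
If the twist for $12|34$ fixes a quadruple in $H$ or $\Ga$ up to conjugacy, then
$g_1,g_2$ commute or $g_3,g_4$ commute. A generating quadruple of $H$ fixed by
$\cF$ has an identity entry.
\end{lem}

\begin{proof}
Put $h=g_1g_2$. By hypothesis there is an element $f$ centralising $g_3,g_4$ such
that $f^{-1}h$ centralises $g_1,g_2$. If neither pair commutes then $f$ and
$f^{-1}h$ are central. So $h$ is central, and $g_1,g_2$ commute after all.

Applying this to both $12|34$ and $23|41$ gives an entry commuting with two
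others. Any three entries generate, so that entry is central in $H$.
\end{proof}

\begin{proof}[Proof of Theorem B]
By Proposition \ref{prop: exist} we need only bound the number of $\mc$-orbits of
each type from above. Hurwitz moves put the classes in any chosen order, so
Lemma \ref{lem: triples} settles the types containing $e$.

Fix an ordering $m$ of a type without $e$. By Lemma \ref{lem: traces} the
generating quadruples with these classes embed in $\cS_m$. By Lemma
\ref{lem: slices}, those landing in the same orbit are related by $\cF$. They
avoid three kinds of points:
\begin{itemize}
\item fixed points, by Lemma \ref{lem: fixed};
\item points of $\IF_2^3$ when $m\in\IF_2^4$, as all traces would lie in $\IF_2$;
\item points with $y=z=0$ when $m_1=m_2=0$, as $g_1,g_2,g_1g_3,g_2g_3$ would all
square to $1$, making $\langle g_3\rangle$ normal in $H$.
\end{itemize}
Lemma \ref{lem: small} then leaves at most the following orbits without
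pentagons: two for $c^2d^2$, one for each other type in \eqref{eq: six}, and one
for each of $b^2c^2$, $b^2d^2$, $b^2cd$, $bc^2d$, $bcd^2$. Adding the orbits allowed
by Lemma \ref{lem: pentagons} gives at most two for the types \eqref{eq: eight},
and at most one for every other type.
\end{proof}

Together with Lemma \ref{lem: dictionary} and Proposition \ref{prop: lower}, this
shows that there are exactly $52$ classes of icosahedral solutions.

\section{Degrees and genera of the solutions}\label{sn: genus}

Consider an icosahedral solution whose type does not contain $e$. Its branches
form an $\cF$-orbit $\wt O$ of quadruples in $\Ga$, lying over an orbit
$O\subset\cS_m$. Its degree is $|\wt O|$. The lengths $\ell$ of all the cycles of
the three twists on $\wt O$ add up to $3|\wt O|$, so the Riemann--Hurwitz formula
for the genus $\gamma$ reads
\begin{equation}\label{eq: RH}
6(\gamma-1)=\sum_{\text{cycles}}(\ell-3).
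\end{equation}
Let $K$ be the group of even sign changes of the traceless $M_i$, that is, of
those over the class $a$. It commutes with $\cF$. Since $H$ has trivial centre,
$K$ acts simply transitively on the lifts of a given point of $O$ that have the
prescribed traces $2\cos\pi\theta_i$.

\begin{prop}\label{prop: few}
If $n_a\le1$ then the degree is at most $32$ and the genus is at most $3$.
\end{prop}

\begin{proof}
Here $K$ is trivial, so $\wt O\cong O$. There are at most two points of $\cS_m$
over each $(x,y)\in\IF_4^2$. By Lemma \ref{lem: slices} the only positive terms in
\eqref{eq: RH} come from pentagons, of which there are at most six. So
$6(\gamma-1)\le12$.
\end{proof}

The remaining types are $a^2\xi\eta$. Up to exchanging $c$ and $d$ there are six.

\begin{prop}\label{prop: many}
The solutions of type $a^2\xi\eta$ have the degrees and genera shown in
Table~\ref{table}.
\end{prop}

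\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|c|c|c|c|c|c|c|c|}
\hline
 & \multicolumn{2}{c|}{$(\nu_0,\nu_3,\nu_5)$} & &
 & \multicolumn{2}{c|}{Cycles on $\wt O$} & \\
$\xi\eta$ & $aa|\xi\eta$ & $a\xi|a\eta$ & $|O|$ & Degree
 & $aa|\xi\eta$ & $a\xi|a\eta$ & Genus\\ \hline
$cd$ & $(2,1,0)$ & $(2,1,0)$ & 5  & 10 & $2^23^2$    & $2^23^2$    & 0\\ \hline
$cc$ & $(2,1,1)$ & $(2,1,1)$ & 10 & 20 & $1^43^25^2$ & $2^23^25^2$ & 1\\ \hline
$bc$ & $(2,1,2)$ & $(4,2,1)$ & 15 & 30 & $2^23^25^4$ & $2^43^45^2$ & 2\\ \hline
$bb$ & $(2,2,2)$ & $(2,2,2)$ & 18 & 36 & $1^43^45^4$ & $2^23^45^4$ & 3\\ \hline
$ac$ & $(2,1,1)$ & $(2,1,1)$ & 10 & 40 & $2^43^45^4$ & $2^43^45^4$ & 3\\ \hline
$ab$ & $(2,2,2)$ & $(2,2,2)$ & 18 & 72 & $2^43^85^8$ & $2^43^85^8$ & 7\\ \hline
\end{tabular}
\vspace{0.2cm}
\caption{The types $a^2\xi\eta$. The pairing $a\xi|a\eta$ occurs twice.}
\label{table}
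\end{table}

\begin{proof}
Reordering only permutes the three twists, so take $m=(0,0,\xi,\eta)$. Then
$A=\xi\eta$, $B=C=0$, and the surface is
\[
y^2+xyz+z^2=x^2+\xi\eta x+(\xi+\eta)^2 .
\]

\emph{The orbit $O$.} Let $E\subset\cS_m$ consist of the fixed points and the
points on the axis $y=z=0$. It is a union of orbits of size at most two, and we
saw in the proof of Theorem B that $O$ avoids it. The fixed points off the axis
have $x=0$, $yz=\xi\eta$, $y+z=\xi+\eta$, so they are $(0,\xi,\eta)$ and
$(0,\eta,\xi)$. If $\xi,\eta\in\IF_2$ then the equation shows that
$\cS_m\cap\IF_2^3\subset E$. Hence Lemmas \ref{lem: pentagons} and \ref{lem: small}
allow only one orbit outside $E$, and
\[
O=\cS_m\setminus E .
\]

The centres have the form $(x,0,0)$, or $(0,y,z)$ with $yz=A$, so those on the
surface lie in $E$. Thus for each pairing $O$ consists of all the $3$-cycles and
pentagons of Lemma \ref{lem: slices}, say $\nu_3$ and $\nu_5$ of them, together
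with some number $\nu_0$ of points of the zero slice:
\[
|O|=\nu_0+3\nu_3+5\nu_5 .
\]
Lemma \ref{lem: slices} gives $\nu_3$ and $\nu_5$. The slice $x=0$ is the line
$y+z=\xi+\eta$, and exactly two of its four points lie in $E$. So $\nu_0=2$ for
$aa|\xi\eta$. This gives $|O|$, and then $\nu_0$ for $a\xi|a\eta$.

\emph{Lifting the cycles.} Let $\widehat O\supset\wt O$ be the set of all
$|K|\,|O|$ lifts with the prescribed traces; here $|K|=2^{n_a-1}$. After Hurwitz
moves, a twist conjugates two adjacent entries by their product. The length of a
cycle in $\widehat O$ therefore divides the order of the image $h\in H$ of that
product. So each $3$-cycle or pentagon lifts to $|K|$ cycles of the same length.

Over a zero slice $h^2=1$. If $h=1$ the lifts are fixed. If $h\ne1$ they lie in
$2$-cycles, by Lemma \ref{lem: fixed}: two commuting elements of $\Ga$ whose
product has order four lie in the cyclic group it generates, so one of them is
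$\pm1$. Now $h=1$ requires the pairing to be $aa|\xi\xi$. In that case it does
hold at both points of the zero slice, since Lemma \ref{lem: triples} provides
two generating pairs $(g,g')$ in the classes $a,\xi$, and so two quadruples
$(g,g,g',g'^{-1})$. This gives the cycles in the table for $\widehat O$.

\emph{Connectedness.} It remains to see that $K$ preserves $\wt O$, so that
$\wt O=\widehat O$. Suppose $\xi\ne\eta$. Over the slice $x=0$ the elements
$M_1,M_2,M_1M_2$ all square to $-1$, so the twist changes the signs of $M_1$ and
$M_2$. If $\xi=a$ the same applies to $M_2,M_3$. These sign changes generate $K$.

Suppose $\xi=\eta$, and embed $\widehat O$ in $\IC^3$ by the complex traces
$(X,Y,Z)$, using Lemma \ref{lem: traces}. The generator $\epsilon$ of $K$ and the
involution $s_z$ are
\[
\epsilon(X,Y,Z)=(X,-Y,-Z),\qquad s_z(X,Y,Z)=(X,Y,-Z-XY).
\]
A point of $\wt O$ over $x=0$ has $M_2=\pm M_1$, so $X=\mp2$ and $Y=\pm Z$. It is
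fixed by $s_z$, which normalises the group of even words, and so
$s_z\wt O=\wt O$. A point of $\wt O$ over $y=0$ has $Y=0$, and there $\epsilon$
agrees with $s_z$. Both kinds of point exist, as $\nu_0=2$. Hence
$\epsilon\wt O=\wt O$.

The genera now follow from \eqref{eq: RH}. For example, the last row gives
$6(\gamma-1)=3(2\cdot8-4)$, so $\gamma=7$.
\end{proof}

Every row of Table \ref{table} occurs, by Proposition \ref{prop: exist}. All other
icosahedral solutions have at most $32$ branches and genus at most $3$, by
Proposition \ref{prop: few} or because their type contains $e$. So the set of
genera is $\{0,1,2,3,7\}$ and the maximal number of branches is $72$. This
completes the proof of Theorem A.

\end{document}
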